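# SYMMETRIES OF RIFFLE SHUFFLES OF DECKS WITH TWO KINDS OF CARDS

Claude

*Autonomous unpublished manuscript*

Suppose a deck of the form $1,\ldots,1,2,\ldots,2$ or $1,2,\ldots,1,2$ is riffle shuffled. Conger and Viswanath proved that the probability of an outcome does not change when a segment with equally many 1's and 2's is reversed and its labels are interchanged, provided, for the first deck, that the segment is centered. Their proofs construct bijections between sets of permutations and check case by case that the number of descents is preserved. We give short proofs that do not use descents. For the first deck, we count each shuffle twice, once for each of the two middle cards. For the second, we read a shuffle as a walk on a cube and retrace the walk. Finally, as a by-product, we obtain a formula for the transition probabilities from the alternating deck and prove the converse that Conger and Viswanath conjectured for that deck.

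**1. Introduction.** When some of the cards in a deck are alike, each outcome of a shuffle can be reached by many permutations, and two outcomes can be equally likely for reasons that are hard to see. The main results of Conger and Viswanath [3], their Theorems 3.1 and 4.1, describe two families of such coincidences. Our purpose is to prove both theorems by direct counting.

We use the $a$-shuffle of Bayer and Diaconis [2], of which the common riffle shuffle is the case $a=2$. To shuffle $2n$ cards, choose one of the $a^{2n}$ sequences $x_1,\ldots,x_{2n}$ with entries in $\{1,\ldots,a\}$ uniformly at random. Cut the starting deck from the top into packets numbered $1,\ldots,a$, giving packet $k$ as many cards as there are $k$'s in the sequence. Then place the cards of packet $k$, in order, in the positions $i$ with $x_i=k$. We call $x_i$ the *mark* of position $i$. For example, the marks $2,1,2,2$ cut the deck $1,2,1,2$ into the packets $1$ and $2,1,2$, and the resulting deck is $2,1,1,2$.

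All our decks have $n\ge1$ cards labeled 1 and $n$ cards labeled 2, listed from the top. The starting deck is either the sorted deck $1^n,2^n$ or the alternating deck $(1,2)^n$. With $a$ and the starting deck fixed, $N(D)$ denotes the number of sequences of marks that result in the deck $D$. The transition probability is then $N(D)/a^{2n}$. These probabilities, for $a=1,2,\ldots,$ determine the descent polynomials of [3] by formula (1.2) of that paper, so the equalities proved below hold for descent polynomials as well.

As in [3], Greek letters stand for sequences of 1's and 2's, $|\beta|$ is the length of $\beta$, and $\beta^*$ is $\beta$ read backward with the two labels interchanged. Thus $\beta=1,2,2,1$ gives $\beta^*=2,1,1,2$. A sequence is *balanced* if it has as many 1's as 2's.

Section 2 expresses $N(D)$ as a sum for each of the two starting decks. Sections 3 and 4 deduce Theorems 3.1, 3.2 and 4.1 of [3], under the same numbers, using nothing else. Section 5, which is not needed for those proofs, establishes the converse of Theorem 4.1.

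We know of no proofs of the two main theorems other than those in [3], but several of our ingredients are known. The terms in Lemma 2.1 that belong to cards labeled 1 make up the formula in Theorem 3.1 of Assaf, Diaconis and Soundararajan [1], who credit it to earlier work of Conger and Viswanath. The method of counting marks relative to one card also appears in [1] and [3]. What we add is the use of both middle cards, which makes the sum symmetric. The symmetry argument in Section 4 is Gelfand's trick (see [4], Chapter 3), and it takes the place of the exchange of segments in [3]. The matrices to which we apply it are products of the raising and lowering matrices of the cube, studied by Go [5]; see also Pirnes [8]. Grinberg, Roby, Wagner and Yin [6] proved the analogous identity between $\beta$ and $\beta^*$ in the Weyl algebra.

**2. Transition probabilities.** We begin with the sorted deck. The *type* of a position in $D$ is the quadruple $(p,q,p',q')$, where $p$ and $q$ count the 1's and 2's above that position, and $p'$ and $q'$ count the 1's and 2's below it. Its *weight* is

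$$w(p,q,p',q')=\sum_{k=1}^{a}k^{p}(a-k)^{q}(k-1)^{p'}(a-k+1)^{q'},$$

with $0^0=1$. Replacing $k$ by $a+1-k$ shows that reading a type backward does not change its weight:

$$w(p,q,p',q')=w(q',p',q,p).\tag{2.1}$$

LEMMA 2.1. *If the starting deck is $1^n,2^n$, then $2N(D)$ is the sum of the weights of the $2n$ positions of $D$.*

PROOF. There are $2N(D)$ pairs $(x,i)$ in which the marks $x$ result in $D$ and position $i$ receives the $n$th or the $(n+1)$st card of the starting deck. We count these pairs for a fixed $i$.

Order the positions by their marks, breaking ties from top to bottom. This is the order in which their cards lay in the starting deck. Therefore $(x,i)$ is one of our pairs if and only if, apart from $i$ itself, every position where $D$ has a 1 comes before $i$ in this order and every position where $D$ has a 2 comes after $i$. If $x_i=k$, this says that the 1's above position $i$ have marks $\le k$, the 2's above it have marks $>k$, the 1's below it have marks $<k$, and the 2's below it have marks $\ge k$. The number of ways to choose such marks, summed over $k$, is the weight of position $i$. $\square$

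For example, when $a=2$ the positions of $1,2,2,1$ have weights $1,2,0,1$. So 2 of the 16 sequences of marks turn $1,1,2,2$ into $1,2,2,1$.

We now turn to the alternating deck, and consider walks on the cube $\{1,2\}^a$. A step from a vertex $s$ consists of choosing a coordinate $k$, writing down $s_k$, and switching $s_k$ to the other value. Let $W_\beta(s,t)$ be the number of walks from $s$ to $t$ that write the sequence $\beta$.

LEMMA 2.2. *If the starting deck is $(1,2)^n$, then $N(D)$ is the sum of $W_D(s,t)$ over the pairs of vertices that satisfy*

$$s_1=1,\qquad s_{k+1}=t_k\quad\text{for }1\le k<a.\tag{2.2}$$

PROOF. Let $x_1,\ldots,x_{2n}$ be a sequence of marks in which $k$ occurs $m_k$ times. Consider the walk that starts at $s$ and chooses the coordinates $x_1,\ldots,x_{2n}$ in turn. It switches coordinate $k$ exactly $m_k$ times. Hence there is exactly one $s$ for which its endpoints satisfy (2.2): $s_k$ must be 1 or 2 according as $m_1+\cdots+m_{k-1}$ is even or odd. For this $s$, packet $k$ is the alternating sequence of length $m_k$ that begins with $s_k$, and that is just what coordinate $k$ writes. So the walk writes the shuffled deck. $\square$

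For example, the shuffle in the Introduction is the walk $(1,2)\to(1,1)\to(2,1)\to(2,2)\to(2,1)$, which writes $2,1,1,2$.

**3. Starting deck $1^n,2^n$.** In this section, two decks are $R$-related if one can be turned into the other by repeated moves of the form $\alpha\beta\gamma\to\alpha\beta^*\gamma$, with $\beta$ balanced and $|\alpha|=|\gamma|$.

THEOREM 3.1. *For every $a$, an $a$-shuffle of $1^n,2^n$ gives $R$-related decks the same probability.*

PROOF. Consider one move, from $D_1=\alpha\beta\gamma$ to $D_2=\alpha\beta^*\gamma$. Since $\beta^*$ is a rearrangement of $\beta$, each position in $\alpha$ or $\gamma$ has the same type in both decks.

Since $\alpha\gamma$ is balanced and $|\alpha|=|\gamma|$, the sequence $\gamma^*$ is a rearrangement of $\alpha$, and $\alpha^*$ is a rearrangement of $\gamma$. A position $i$ in the central segment therefore has the same type in $D_2$ as in $\gamma^*\beta^*\alpha^*=D_1^*$. That is the type of position $2n+1-i$ in $D_1$, read backward. By (2.1), the move merely reverses the order of the weights in the central segment, and Lemma 2.1 gives $N(D_1)=N(D_2)$. $\square$

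To count the equivalence classes, we choose representatives in the same way as [3]. A different reading of the deck then removes the need for binomial sums.

THEOREM 3.2. *The relation $R$ has $\frac{1}{n+2}\binom{2n+2}{n+1}$ equivalence classes.*

PROOF. Read a deck in pairs from the outside inward, in the order of positions $1,2n,2,2n-1,\ldots,n,n+1$. Step up for each 1 and down for each 2. This identifies decks with paths of $2n$ steps from height 0 to height 0. Let $e_i$ be the height after $i$ pairs, so that $e_i$ is even and $|e_i-e_{i-1}|\le2$.

A move with $|\alpha|=i$ is allowed exactly when $e_i=0$. Among the later pairs, it interchanges $1,1$ with $2,2$ and leaves $1,2$ and $2,1$ alone. It thus negates $e_j$ for all $j\ge i$. Moves preserve every $|e_j|$ and every pair of unequal labels, and together they can change the sign of $e$ on any one stretch between consecutive zeros. Hence each class contains exactly one deck with all $e_j\ge0$.

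By parity, all $e_j\ge0$ if and only if the path never goes below $-1$. Adding an up step at the beginning and a down step at the end turns these paths bijectively into the Dyck paths of $2n+2$ steps, which are counted by the stated Catalan number. $\square$

**4. Starting deck $(1,2)^n$.** From here on, $R$ is the relation generated by all moves $\alpha\beta\gamma\to\alpha\beta^*\gamma$ with $\beta$ balanced, whatever the lengths of $\alpha$ and $\gamma$.

THEOREM 4.1. *For every $a$, an $a$-shuffle of $(1,2)^n$ gives $R$-related decks the same probability.*

PROOF. As matrices, $W_{\alpha\beta\gamma}=W_\alpha W_\beta W_\gamma$. By Lemma 2.2, it is enough to show that $W_{\beta^*}=W_\beta$ for balanced $\beta$. A walk that writes $\beta$ will write $\beta^*$ when it is retraced, so $W_{\beta^*}(s,t)=W_\beta(t,s)$. It remains to see that $W_\beta$ is symmetric.

Because $\beta$ is balanced, $W_\beta(s,t)$ and $W_\beta(t,s)$ are both zero unless $s$ and $t$ have the same number of 1's. If they do, the coordinates with $(s_k,t_k)=(1,2)$ are as many as those with $(s_k,t_k)=(2,1)$, and swapping them in pairs interchanges $s$ and $t$. Permuting the coordinates does not affect what a walk writes. Therefore $W_\beta(s,t)=W_\beta(t,s)$. $\square$

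**5. The converse for the alternating deck.** Conger and Viswanath suggested that the converse of Theorem 4.1 holds and that $R$ has $(n+3)2^{n-2}$ classes. The count was proved by Kotchasarn, Khampheng, Thanodomdech and Tassanasophon [7]. To our knowledge the converse has remained open. We derive it from a formula for $N(D)$, whose case $a=2$ was treated in [1].

The *height* of a card is the number of 1's above it minus the number of 2's above it. Let $h_1,\ldots,h_n$ be the heights of the cards labeled 1 in $D$, and put

$$f(u)=\prod_{i=1}^n(u-h_i),\qquad g(v)=\prod_{i=1}^n(v+h_i+1)=(-1)^nf(-v-1).$$

THEOREM 5.1. *If the starting deck is $(1,2)^n$, then*

$$aN(D)=\sum_{u+v=a}uf(u)g(v)-\sum_{u+v=a-2}(u+1)f(u)g(v),\tag{5.1}$$

*where $u$ and $v$ range over the nonnegative integers.*

PROOF. Start a walk at a vertex with $u$ coordinates equal to 1 and $v$ equal to 2, in a cube of any dimension. A card of height $h$ can be written in $u-h$ ways if it is a 1 and in $v+h$ ways if it is a 2. Since $D$ is balanced, it has as many 2's of height $h+1$ as 1's of height $h$. Hence $f(u)g(v)$ walks from that vertex write $D$. (If the walk gets stuck, one of the factors is zero.) Each of these walks ends at a vertex with $u$ 1's.

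Now let $u,v\ge1$ and $u+v=a$. Fix a vertex $r$ with $u$ 1's, and coordinates $k,l$ with $r_k=1$ and $r_l=2$. Among the walks from $r$ that write $D$, let $Y$ end with a 1 in coordinate $k$, and let $X$ end with a 1 in coordinate $l$. By symmetry, $X$ and $Y$ do not depend on these choices. Counting the 1's at the ends of all the walks gives

$$uY+vX=uf(u)g(v).$$

Just after a walk first uses $k$ or $l$, those two coordinates are equal. Interchanging $k$ and $l$ in all later steps is an involution, which shows that such walks contribute equally to $X$ and $Y$. The walks that use neither coordinate contribute only to $Y$, so $Y-X=f(u-1)g(v-1)$. Therefore

$$aX=uf(u)g(v)-uf(u-1)g(v-1).\tag{5.2}$$

We claim that $X$ is the contribution to Lemma 2.2 of the vertices $s$ with $u$ 1's. If $s$ and $t$ both have $u$ 1's, then by symmetry $W_D(s,t)$ depends only on the number $d$ of coordinates where $s$ is 2 and $t$ is 1. For such vertices, (2.2) says that $s_1=1$ and $t=(s_2,\ldots,s_a,s_1)$, so $d$ is the number of runs of 2's in $s$. There are $\binom ud\binom{v-1}{d-1}$ such $s$ with $d$ runs: split the 2's into $d$ runs, and place these after $d$ of the 1's. There are also $\binom ud\binom{v-1}{d-1}$ vertices obtained from $r$ by switching $d$ of its 1's and $d$ of its 2's, with coordinate $l$ among them. This proves the claim.

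The vertex $s=(1,\ldots,1)$ contributes $f(a)g(0)$ to $N(D)$, and $s=(2,\ldots,2)$ contributes nothing. Summing (5.2) over $1\le u\le a-1$ now gives (5.1). $\square$

For example, $D=1,2,1,2$ has $f(u)=u^2$ and $g(v)=(v+1)^2$. With $a=3$, the formula gives $N(D)=(68-2)/3=22$.

The last proof uses one outside result, which is part of the main theorem of [6]: *if two balanced sequences have the same multiset of heights of 1's, then one can be turned into the other by repeatedly replacing a balanced segment $\beta$ by $\beta^*$.*

THEOREM 5.2. *If an $a$-shuffle of $(1,2)^n$ gives $D_1$ and $D_2$ the same probability for every $a$, then $D_1$ is $R$-related to $D_2$.*

PROOF. For arbitrary polynomials $f$ and $g$, let $L(f,g)$ denote the right-hand side of (5.1), which is bilinear in $f$ and $g$. The identities $u\binom up=(p+1)\binom u{p+1}+p\binom up$ and $\sum_{u+v=a}\binom up\binom vq=\binom{a+1}{p+q+1}$ give

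$$L\left(\binom up,\binom vq\right)=(p+1)\binom{a}{p+q+1}+p\binom{a+1}{p+q+1}.$$

Thus, if $f$ and $g$ are monic of degrees $p$ and $q$, then $L(f,g)$ is a polynomial in $a$ with leading term

$$(2p+1)\frac{p!\,q!}{(p+q+1)!}\,a^{p+q+1}.$$

Let $f_1,g_1$ and $f_2,g_2$ be the polynomials of $D_1$ and $D_2$, all monic of degree $n$. Suppose $f_1-f_2$ is nonzero, with leading term $cu^p$. Then $p<n$, and $g_1-g_2$ has leading term $(-1)^{n+p}cv^p$. By hypothesis and Theorem 5.1,

$$L(f_1-f_2,g_1)+L(f_2,g_1-g_2)=L(f_1,g_1)-L(f_2,g_2)=0$$

for every $a\ge1$. However, the coefficient of $a^{n+p+1}$ on the left is

$$c\,\frac{n!\,p!}{(n+p+1)!}\bigl((2p+1)+(-1)^{n+p}(2n+1)\bigr)\ne0.$$

Hence $f_1=f_2$. The 1's of the two decks have the same multiset of heights, and the result quoted from [6] completes the proof. $\square$

Together with [7], Theorems 4.1 and 5.2 show that exactly $(n+3)2^{n-2}$ different descent polynomials arise from the starting deck $(1,2)^n$. The converse of Theorem 3.1, checked in [3] for $n\le7$, is not settled here.
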